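\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[subsection]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Inertial manifolds without compactness]{Inertial manifolds and foliations for cocycles in Banach spaces without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Lipschitz cocycle in a Banach space which is squeezed in a cone field of finite rank has horizontal and vertical foliations with exponential tracking. No compactness and no bounds on projectors are assumed, and the cones need not be quadratic. Such a cone field exists if and only if the cocycle has a nonlinear exponential dichotomy. We characterize when the foliations contain an inertial manifold, and we find the exact range of constant squeezing exponents in which compactness can be dropped.

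We also prove a non-quadratic Frequency Theorem and apply it to semilinear parabolic equations and to delay equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
An inertial manifold, in the sense going back to C.~Foias, G.R.~Sell and R.~Temam \cite{FST}, is a finite-dimensional invariant Lipschitz manifold whose trajectories track all other trajectories exponentially fast. It can be obtained from an integral equation, as in the work of M.~Miklav\v{c}i\v{c} \cite{Mik}, or from invariant cones, as in the works of R.A.~Smith \cite{Smith}, J.~Mallet-Paret and G.R.~Sell \cite{MPS}, J.C.~Robinson \cite{Rob} and A.V.~Romanov \cite{Rom}.

M.~Anikushin \cite{An1} developed the second approach for abstract cocycles in Banach spaces. His main results (Theorems 3.1.1, 3.2.1, 4.1.1 and 4.2.1 in \cite{An1}) give foliations and an inertial manifold with exponential tracking for a Lipschitz cocycle which is squeezed with respect to indefinite quadratic forms. The forms may be non-coercive, as are those produced by the Frequency Theorem. Three more assumptions are made:
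\begin{itemize}
\item asymptotic compactness at a prescribed rate, \textbf{(ACOM)};
\item a uniform bound for the associated orthogonal projectors, \textbf{(PROJ)};
\item the existence of an amenable complete trajectory, \textbf{(PL)}.
\end{itemize}
The question of relaxing compactness is raised in the introduction of \cite{An2}. The introduction of \cite{An1} asks for a version of the theory for general cones, and for a non-quadratic Frequency Theorem that would produce such cones under the conditions of \cite{Mik}. We answer these questions.

\subsection{Main results}
Squeezing involves two exponents, $\alpha_0$ for pairs of points inside the cone and $\beta_0$ for pairs outside it. The basic hypothesis \textbf{(H3)} of \cite{An1} is the case $\alpha_0=\beta_0$.

Let $\alpha_0\le\beta_0$. We show that squeezing and the Lipschitz property alone give the horizontal leaves, the vertical foliation and the exponential tracking (Theorems \ref{T:hor} and \ref{T:ver}). Thus \textbf{(ACOM)} and \textbf{(PROJ)} are not needed. Moreover, the quadratic form may be replaced by a function of two points with no homogeneity or continuity. For $C^1$ cocycles the leaves are $C^1$, and normal hyperbolicity requires no separate hypothesis (Theorem \ref{T:smooth}). In place of \textbf{(PL)} we give a necessary and sufficient condition, which always holds for a compact base and a nonnegative exponent (Theorem \ref{T:IM}). In particular, \emph{every Lipschitz semiflow squeezed with a nonnegative exponent has an inertial manifold}.

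These results are optimal in two ways. First, a cone field of our kind exists if and only if differences of trajectories have an exponential dichotomy (Theorem \ref{T:conv}). Second, for \emph{any} constants $\alpha_0>\beta_0$ there is a cocycle which satisfies the hypotheses of \cite{An1} other than \textbf{(ACOM)} and has no invariant graph (Theorem \ref{T:counter}). For $\beta_0>0$ this example is nonautonomous, and we do not decide whether a semiflow can behave in the same way.

Finally, Theorem \ref{T:freq} is a Frequency Theorem in arbitrary Banach spaces. It states that an $L_p$ small gain condition is equivalent to the existence of an indefinite $p$-homogeneous Lyapunov functional.

\subsection{The method and its relation to earlier work}
Everything is derived from the estimate \eqref{E:key}. It bounds the difference of two trajectories by its initial value and by a finite-dimensional part of its final value, with an exponential gain at both ends. This gain makes the graph transform converge.

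Invariant graphs without compactness are known in other settings. The integral equation in \cite{Mik} needs none, but it requires a semilinear equation. N.~Koksch and S.~Siegmund \cite{KS} and D.~Chen \cite{DChen1,DChen2} treat abstract cocycles, with cones that compare the norms of the two components of a splitting and with conditions on the projectors or on the apertures of the cones. We need no conditions of this type. For \emph{linear} systems, characterizations of dichotomies by Lyapunov functionals are classical \cite{Coppel}; the closest one to ours is due to G.~Chen and J.~Jendrej \cite{CJ}.

Several devices are borrowed. The use of invariance of domain comes from \cite{Smith,An1}, and the approximating trajectories in the proof of tracking come from \cite{Rom,An1}. Inequalities like \eqref{E:key} are familiar in the linear theory \cite{Coppel}. Lyapunov functions of two points were used by J.~Lewowicz \cite{Lew}. Our functionals are variants of the available storage of J.C.~Willems \cite{Wil}; see \cite{BGH} for quadratic storage functions of dichotomous systems. The counterexample adapts S.~Kakutani's map without fixed points \cite{Kak}.

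Section \ref{S:prel} contains the hypotheses and the main estimate. The foliations are built in Section \ref{S:fol} and the inertial manifolds in Section \ref{S:IM}. Section \ref{S:opt} deals with optimality and Section \ref{S:app} with the Frequency Theorem and its applications.

\section{Preliminaries: hypotheses and the main estimate}\label{S:prel}

\subsection{Cocycles and exponents}
Let $\E$ be a real Banach space and let $\vartheta$ be a continuous flow on a metric space $\Q$. A \emph{cocycle} is a continuous map $\R_+\times\Q\times\E\ni(t,q,v)\mapsto\psi^t(q,v)\in\E$ with $\psi^0(q,v)=v$ and $\psi^{t+s}(q,v)=\psi^t(\vartheta^sq,\psi^s(q,v))$. A \emph{trajectory} over $q$ is a function on $[l,\infty)$ satisfying $v(t+s)=\psi^t(\vartheta^sq,v(s))$ for $t\ge0$, $s\ge l$. It is \emph{complete} if it is defined on $\R$.

An \emph{exponent} is a bounded Borel function $\nu_0\colon\Q\to\R$. For $t\in\R$ we put $\nu(t,q)=\int_0^t\nu_0(\vartheta^sq)\,ds$, and similarly for $\alpha_0$ and $\beta_0$.

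For each $q$ we fix a splitting $\E=\E^+(q)\oplus\E^-(q)$ into closed subspaces with $\dim\E^-(q)=j<\infty$. Let $\Pi_q$ be the projector onto $\E^-(q)$ along $\E^+(q)$, and let
\[
\rho_q(v):=\dist(v,\E^+(q))\le\min\{\|v\|,\|\Pi_qv\|\}.
\]
Neither boundedness nor continuity of $\Pi_q$ in $q$ is assumed.

\subsection{Squeezing in general cone fields}
Fix $\tau>0$. Our hypotheses are as follows.
\begin{description}
\item[(LIP)] There is $L\ge1$ such that $\|\psi^t(q,v_1)-\psi^t(q,v_2)\|\le L\|v_1-v_2\|$ for all $t\in[0,\tau]$, $q\in\Q$ and $v_1,v_2\in\E$.
\item[(CF)] There are functions $V_q\colon\E\times\E\to\R$ and numbers $p\ge1$, $M>0$, $c_q>0$ such that, with $w=v_1-v_2$,
\begin{gather*}
-M\|w\|^{p-1}\rho_q(w)\le V_q(v_1,v_2)\le M\|w\|^p,\\
V_q(v_1,v_2)\le-c_q\|w\|^p\quad\text{if }w\in\E^-(q).
\end{gather*}
\item[(SQ)] There are $\delta>0$ and exponents $\alpha_0,\beta_0$ with the following property. For any $q,v_1,v_2$ put $v_i'=\psi^\tau(q,v_i)$, $V=V_q(v_1,v_2)$ and $V'=V_{\vartheta^\tau q}(v_1',v_2')$. Then
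\begin{align*}
e^{p\alpha(\tau,q)}\left(V'+\delta\|v_1'-v_2'\|^p\right)&\le V\quad\text{if }V\le0,\\
e^{p\beta(\tau,q)}\left(V'+\delta\|v_1'-v_2'\|^p\right)&\le V\quad\text{if }V'\ge0.
\end{align*}
\end{description}
The expression in parentheses is nonpositive in the first line and nonnegative in the second. Hence $\alpha_0$ may be increased and $\beta_0$ may be decreased. If $\alpha_0\le\nu_0\le\beta_0$, then \textbf{(SQ)} holds with both exponents equal to $\nu_0$. In this situation, with \textbf{(LIP)} and \textbf{(CF)} satisfied, we say that $\psi$ is \emph{squeezed with exponent} $\nu_0$.

\subsection{Quadratic cone fields}\label{SS:quad}
Let us recall the setting of \cite{An1}. There $\E$ is continuously embedded in a Hilbert space $\mathbb H$, and $V_q(w)=\langle w,Q(q)w\rangle$ for symmetric operators $Q(q)\colon\E\to\E^*$ with $\|Q(q)\|\le M_Q$. The form $V_q$ is negative definite on $\E^-(q)$ and positive definite on $\E^+(q)$, which may be taken to be the $V_q$-orthogonal complement of $\E^-(q)$.

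Let $w(t)$ be the difference of two trajectories over $q$. Hypothesis $\textbf{(H3)}^-_w$ requires, for some $\delta_Q>0$ and $\tau_Q\ge0$, that
\begin{equation}\label{E:H3}
e^{2\alpha(r,q)}V_{\vartheta^rq}(w(r))-V_q(w(0))\le-\delta_Q\int_0^re^{2\alpha(s,q)}|w(s)|^2_{\mathbb H}\,ds
\end{equation}
whenever $r\ge\tau_Q$ and $V_q(w(0))\le0$. Hypothesis $\textbf{(H3)}^+_w$ requires the same with $\beta$ in place of $\alpha$ whenever $r\ge\tau_Q$ and $V_{\vartheta^rq}(w(r))\ge0$. Hypothesis \textbf{(ULIP)} requires, for some $\tau_S\ge0$ and each $T>0$, a constant $L_T$ with $\|w(t)\|\le L_T\|w(0)\|$ and $\|w(\tau_S+t)\|\le L_T|w(0)|_{\mathbb H}$ for $t\in[0,T]$.

\begin{lemma}\label{L:quad}
Hypotheses $\textbf{\upshape(H3)}^\pm_w$ and \textbf{\upshape(ULIP)} imply \textbf{\upshape(LIP)}, \textbf{\upshape(CF)} and \textbf{\upshape(SQ)} for $V_q(v_1,v_2):=V_q(v_1-v_2)$, $p=2$, $\tau=\max\{\tau_Q,\tau_S+1\}$ and the same exponents.
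\end{lemma}
\begin{proof}
For $z\in\E^+(q)$ we have
\[
V_q(w)\ge V_q(w)-V_q(z)\ge-M_Q\|w-z\|\,(2\|w\|+\|w-z\|).
\]
Minimizing $\|w-z\|$ gives $V_q(w)\ge-3M_Q\|w\|\rho_q(w)$. The rest of \textbf{(CF)}, and \textbf{(LIP)}, are immediate. By \textbf{(ULIP)}, $\|w(\tau)\|\le L_1|w(s)|_{\mathbb H}$ for $s\in[\tau-\tau_S-1,\tau-\tau_S]$. So for $r=\tau$ the integral in \eqref{E:H3} is at least a fixed positive multiple of $e^{2\alpha(\tau,q)}\|w(\tau)\|^2$. The same holds for $\beta$, and \textbf{(SQ)} follows.
\end{proof}

\subsection{The two-point estimate}
From here to the end of Section \ref{S:IM}, $\psi$ is squeezed with exponent $\nu_0$. Enlarging $M$, we assume $M\ge2\delta$, and we define $\eps>0$ by
\[
e^{p\eps\tau}=1+\delta/M .
\]
The letters $C$ and $K$ denote constants depending only on $p,\tau,L,M,\delta$ and $\sup|\nu_0|$. The value of $C$ may change from line to line. For a function $w(\cdot)$ considered over $q$ we write
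\[
\|w\|_t:=e^{\nu(t,q)}\|w(t)\|,\qquad[w]_t:=e^{\nu(t,q)}\rho_{\vartheta^tq}(w(t))\le\|w\|_t .
\]
If $w$ is a difference of trajectories, then \textbf{(LIP)} gives, with $L_*=Le^{\tau\sup|\nu_0|}$,
\begin{equation}\label{E:lip}
\|w\|_t\le L_*\|w\|_s\quad\text{for }0\le t-s\le\tau .
\end{equation}

\begin{lemma}\label{L:key}
There is $K$ such that the following holds for any two trajectories $v_1,v_2$ over any $q$, at times where they are defined. Put $w=v_1-v_2$, $s_k=s_0+k\tau$ and
\[
U_k=e^{p\nu(s_k,q)}V_{\vartheta^{s_k}q}(v_1(s_k),v_2(s_k)).
\]
\begin{enumerate}
\item[1)] If $U_0\le0$ and $n\ge1$, then $|U_0|\le\delta K^pe^{-p\eps(s_n-s_0)}[w]_{s_n}^p$ and
\begin{equation}\label{E:neg}
\|w\|_{s_k}\le Ke^{-\eps(s_n-s_k)}[w]_{s_n}\quad\text{for }1\le k\le n.
\end{equation}
If $w(s_0)\in\E^-(\vartheta^{s_0}q)$, then \eqref{E:neg} also holds for $k=0$, with $K$ replaced by $K_{\vartheta^{s_0}q}$, where $K_q:=K(\delta/c_q)^{1/p}$.
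\item[2)] If $U_n\ge0$, then $\|w\|_{s_k}\le Ke^{-\eps(s_k-s_0)}\|w\|_{s_0}$ for $0\le k\le n$.
\item[3)] Without any condition on signs, for all $l\le t\le r$,
\begin{equation}\label{E:key}
\|w\|_t\le K\left(e^{-\eps(t-l)}\|w\|_l+e^{-\eps(r-t)}[w]_r\right).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By \textbf{(CF)} and \textbf{(SQ)},
\begin{gather*}
-M\|w\|_{s_k}^{p-1}[w]_{s_k}\le U_k\le M\|w\|^p_{s_k},\\
U_{k+1}+\delta\|w\|^p_{s_{k+1}}\le U_k\quad\text{if }U_k\le0\text{ or }U_{k+1}\ge0 .
\end{gather*}

1) By induction, $U_k\le-\delta\|w\|^p_{s_k}$ for $k\ge1$. Comparison with the lower bound for $U_n$ gives $\|w\|_{s_n}\le(M/\delta)[w]_{s_n}$, and so $|U_n|\le\delta(M/\delta)^p[w]^p_{s_n}$. Next,
\[
|U_k|\le|U_{k+1}|-\delta\|w\|^p_{s_{k+1}}\le(1-\delta/M)|U_{k+1}|\le e^{-p\eps\tau}|U_{k+1}| .
\]
Therefore $|U_k|\le\delta(M/\delta)^pe^{-p\eps(s_n-s_k)}[w]^p_{s_n}$ for $0\le k\le n$. This gives all the claims, the last one by the second line of \textbf{(CF)}.

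2) By downward induction, $U_{k-1}\ge U_k+\delta\|w\|^p_{s_k}\ge e^{p\eps\tau}U_k\ge0$ for $1\le k\le n$. Hence
\[
\delta\|w\|^p_{s_k}\le U_{k-1}\le e^{-p\eps(k-1)\tau}M\|w\|^p_{s_0}.
\]

3) Choose the grid so that $s_n=r$ and $s_0\in[l,l+\tau)$. Let $m$ be the least index with $U_m<0$, and let $m=n$ if there is none. If $m\ge1$, we apply item 2) on $[s_0,s_{m-1}]$ and \eqref{E:lip} for the next step. Thus, for any value of $m$,
\[
\|w\|_{s_k}\le Ce^{-\eps(s_k-s_0)}\|w\|_{s_0}\quad\text{for }k\le m .
\]
For $k>m$ we apply item 1) on $[s_m,s_n]$. Finally, $\|w\|_{s_0}\le L_*\|w\|_l$, and every $t\in[l,r]$ lies at most $\tau$ to the right of $l$ or of a grid point. So \eqref{E:key} follows from \eqref{E:lip} after enlarging $K$.
\end{proof}

\begin{remark}
Estimate \eqref{E:key} explains why compactness need not be assumed. Split a set of diameter $d$ into finitely many parts on which $\Pi_{\vartheta^tq}\psi^t(q,\cdot)$ oscillates by at most $\eta$. By \eqref{E:key}, the image of each part has diameter at most $Ke^{-\nu(t,q)-\eps t}d+K\eta$. So in each fiber the Kuratowski measure of noncompactness is automatically contracted by the factor $Ke^{-\nu(t,q)-\eps t}$.
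\end{remark}

In what follows $t_k:=k\tau$ for $k\in\mathbb Z$.

\begin{lemma}\label{L:bvp}
For $q\in\Q$, $v\in\E$ and $n\ge1$, the map $F(x)=\Pi_{\vartheta^{t_n}q}\psi^{t_n}(q,v+x)$ is a homeomorphism of $\E^-(q)$ onto $\E^-(\vartheta^{t_n}q)$.
\end{lemma}
\begin{proof}
By item 1) of Lemma \ref{L:key} with $k=0$, we have $\|F(x_1)-F(x_2)\|\ge c\|x_1-x_2\|$ for some $c>0$. So $F$ is a homeomorphism onto a closed set. This set is also open by Brouwer's invariance of domain.
\end{proof}

\section{Construction of foliations}\label{S:fol}

\subsection{Horizontal leaves}
Two complete trajectories over $q$ are \emph{horizontally equivalent} if their difference satisfies $\sup_{t\le0}\|w\|_t<\infty$. Two points of $\E$ are \emph{vertically equivalent} over $q$ if the difference of their trajectories satisfies $\sup_{t\ge0}\|w\|_t<\infty$. Both are equivalence relations. A \emph{horizontal leaf} over $q$ is the set of values at time $0$ of the trajectories in one horizontal class. A \emph{vertical leaf} is a vertical class.

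The next lemma shows that these are the leaves considered in \cite{An1}. It also shows that they do not depend on the choice of $\nu_0$ between $\alpha_0$ and $\beta_0$.

\begin{lemma}\label{L:classes}
Put $V(t)=V_{\vartheta^tq}(v_1(t),v_2(t))$ and $w=v_1-v_2$.
\begin{enumerate}
\item[1)] Complete trajectories $v_1,v_2$ are horizontally equivalent if and only if $V(t)\le0$ for all $t\in\R$. In this case
\begin{equation}\label{E:hor}
\|w\|_s\le Ke^{-\eps(t-s)}[w]_t\quad\text{for all }s\le t .
\end{equation}
\item[2)] Points $v_1(0),v_2(0)$ are vertically equivalent if and only if $V(t)\ge0$ for all $t\ge0$. In this case
\begin{equation}\label{E:ver}
\|w\|_t\le Ke^{-\eps(t-s)}\|w\|_s\quad\text{for all }0\le s\le t .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For equivalent pairs, \eqref{E:hor} and \eqref{E:ver} follow from \eqref{E:key} as $l\to-\infty$ and $r\to+\infty$, respectively. The sign conditions imply equivalence by items 1) and 2) of Lemma \ref{L:key} together with \eqref{E:lip}.

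Suppose $V(t)>0$ for a horizontally equivalent pair. Item 2) of Lemma \ref{L:key} on $[t-t_n,t]$, with $n\to\infty$, gives $w(t)=0$, which contradicts \textbf{(CF)}. If $V(t)<0$ for some pair, then the bound for $|U_0|$ in item 1) shows that $[w]_{t+t_n}\to\infty$. So this pair is not vertically equivalent.
\end{proof}

We construct leaves near approximate trajectories. The \emph{defect} over $q$ of a function $y\colon(-\infty,0]\to\E$ is
\[
D:=\sup_{t\le0}\ \sup_{0\le s\le\tau}e^{\nu(t,q)}\left\|\psi^s(\vartheta^{t-s}q,y(t-s))-y(t)\right\| .
\]

\begin{theorem}\label{T:hor}
Let $y$ have finite defect $D$ over $q$. For each $\zeta\in\E^-(q)$ there is a unique complete trajectory $u$ over $q$ with $\Pi_qu(0)=\zeta$ and $\sup_{t\le0}\|u-y\|_t<\infty$. It satisfies
\begin{equation}\label{E:shadow}
\sup_{t\le0}\|u-y\|_t\le C\left(D+\rho_q(\zeta-y(0))\right).
\end{equation}
Consequently, $\Pi_q$ maps every horizontal leaf $\mathfrak H$ over $q$ bijectively onto $\E^-(q)$, and the inverse map $\Phi$ is $K$-Lipschitz. For $t\ge0$, the map $\psi^t(q,\cdot)$ takes $\mathfrak H$ bi-Lipschitz homeomorphically onto a horizontal leaf over $\vartheta^tq$.
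\end{theorem}
\begin{proof}
By Lemma \ref{L:bvp}, for each $n\ge1$ there is a trajectory $u^n$ on $[t_{-n},\infty)$ with
\[
u^n(t_{-n})\in y(t_{-n})+\E^-(\vartheta^{t_{-n}}q),\qquad\Pi_qu^n(0)=\zeta .
\]
Put $a_k=\|u^n-y\|_{t_k}$, $A=\max_{-n<k\le0}a_k$ and $b=\rho_q(\zeta-y(0))=[u^n-y]_0$. We first bound $A$ independently of $n$.

Fix $N$ with $Ke^{-\eps t_N}\le1/4$. Given $-n<k\le0$, let $l=\max\{-n,k-N\}$ and $r=\min\{0,k+N\}$. Let $z$ be the trajectory with $z(t_l)=y(t_l)$. We have $\|z-y\|_{t_{i+1}}\le L_*\|z-y\|_{t_i}+D$ and $r-l\le2N$. Hence $\|z-y\|_{t_i}\le CD$ for $l\le i\le r$. For $w=u^n-z$ we claim that
\[
\|w\|_{t_k}\le A/4+Ke^{-\eps(t_r-t_k)}[w]_{t_r}.
\]
If $l>-n$, then $l=k-N$ and $\|w\|_{t_l}=a_l\le A$, so the claim follows from \eqref{E:key}. If $l=-n$, then $w(t_l)\in\E^-(\vartheta^{t_l}q)$, and the claim follows from \eqref{E:neg}.

The last term is at most $(A+CD)/4$ if $r<0$, and at most $K(b+CD)$ if $r=0$. In both cases $a_k\le A/2+C(b+D)$. Maximizing over $k$ gives $A\le C(b+D)$.

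For $m\ge n$ we now have $[u^m-u^n]_0=0$ and $\|u^m-u^n\|_{t_{1-n}}\le C(b+D)$. By \eqref{E:key},
\[
\|u^m-u^n\|_t\le C(b+D)e^{-\eps(t-t_{1-n})}\quad\text{for }t_{1-n}\le t\le0 .
\]
So $u^n(t)$ converges for every $t\le0$, and the limit extends to a complete trajectory $u$ with $\Pi_qu(0)=\zeta$. It satisfies \eqref{E:shadow} at the times $t_k$, and hence at all $t\le0$ by \eqref{E:lip} and the definition of $D$. Two such trajectories are horizontally equivalent and their difference has $[w]_0=0$. They coincide by \eqref{E:hor}.

For a leaf $\mathfrak H$, we take for $y$ one of the trajectories defining it, so that $D=0$. The Lipschitz bound is \eqref{E:hor} with $s=t=0$. Time shifts map horizontal classes onto horizontal classes, so the last claim follows from \eqref{E:lip} and \eqref{E:hor}.
\end{proof}

\subsection{Vertical leaves and exponential tracking}

\begin{theorem}\label{T:ver}
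Let $\mathcal M$ be a horizontal leaf over $q$ or a translate of $\E^-(q)$. Every $v_0\in\E$ is vertically equivalent over $q$ to exactly one point $v_0^*\in\mathcal M$, and for $t\ge\tau$
\begin{equation}\label{E:track}
\|\psi^t(q,v_0)-\psi^t(q,v_0^*)\|\le Ce^{-\nu(t,q)-\eps t}\dist(v_0,\mathcal M).
\end{equation}
If $\mathcal M$ is a leaf, then \eqref{E:track} holds for all $t\ge0$. If $\mathcal M$ is a translate of $\E^-(q)$, it holds for all $t\ge0$ with $C(1+K_q)$ in place of $C$.

Every vertical leaf over $q$ is the image of a Lipschitz map $\Psi\colon\E^+(q)\to\E$ with $\Psi(x)\in x+\E^-(q)$.
\end{theorem}
\begin{proof}
Put $K_{\mathcal M}=K$ for a leaf and $K_{\mathcal M}=K_q$ for a translate. By \eqref{E:hor} or \eqref{E:neg}, the difference of two trajectories starting in $\mathcal M$ satisfies
\begin{equation}\label{E:M}
\|w\|_\tau\le Ke^{-\eps(t_n-\tau)}\|w\|_{t_n},\qquad\|w(0)\|\le K_{\mathcal M}e^{-\eps t_n}\|w\|_{t_n}\qquad(n\ge1).
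\end{equation}
The second inequality gives uniqueness of $v_0^*$.

Let $v(t)=\psi^t(q,v_0)$, let $u$ be any trajectory starting in $\mathcal M$, and put $d=\|v_0-u(0)\|$. By Theorem \ref{T:hor} or Lemma \ref{L:bvp}, there are trajectories $u^n$ starting in $\mathcal M$ with $[u^n-v]_{t_n}=0$. By \eqref{E:key},
\begin{equation}\label{E:un}
\|u^n-v\|_t\le Ke^{-\eps(t-\tau)}\|u^n-v\|_\tau\quad\text{for }\tau\le t\le t_n .
\end{equation}
Fix $N$ with $K^2e^{-2\eps t_N}\le1/2$. For $n>N$ put $x=\|u^n-u\|_\tau$. From \eqref{E:M}, \eqref{E:un} and \eqref{E:lip} we get
\[
x\le Ke^{-\eps t_N}\left(\|u^n-v\|_{t_{N+1}}+\|v-u\|_{t_{N+1}}\right)\le\tfrac12(x+L_*d)+KL_*^{N+1}d .
\]
Hence $x\le Cd$. Then \eqref{E:un} gives $\|u^n-v\|_t\le Ce^{-\eps t}d$ on $[\tau,t_n]$, and \eqref{E:M} gives
\[
\|u^n(0)-u(0)\|\le CK_{\mathcal M}d,\qquad\|u^m(0)-u^n(0)\|\le CK_{\mathcal M}e^{-2\eps t_n}d\quad(m\ge n>N).
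\]
The set $\mathcal M$ is closed, so $u^n(0)$ converges to some $v_0^*\in\mathcal M$. In the limit we obtain \eqref{E:track} for $t\ge\tau$, with $d$ in place of the distance. We also obtain $\|v_0^*-v_0\|\le(1+CK_{\mathcal M})d$, which covers $t\in[0,\tau]$ by \textbf{(LIP)}. By uniqueness, $v_0^*$ does not depend on $u$. So we may take the infimum over $u(0)\in\mathcal M$.

In particular, a vertical leaf meets each plane $x+\E^-(q)$, $x\in\E^+(q)$, at exactly one point $\Psi(x)$. Apply \eqref{E:track} with $t=0$, $v_0=\Psi(x_1)$ and $\mathcal M=x_2+\E^-(q)$. It gives $\|\Psi(x_1)-\Psi(x_2)\|\le C(1+K_q)\|x_1-x_2\|$.
\end{proof}

\subsection{$C^1$-differentiability and normal hyperbolicity}
Suppose that $\psi^\tau(q,\cdot)$ is of class $C^1$ for each $q$. A \emph{variational solution} along a trajectory $u$ is a sequence satisfying
\[
\xi(t_{k+1})=D\psi^\tau(\vartheta^{t_k}q,u(t_k))\,\xi(t_k).
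\]
It is a limit of difference quotients of trajectories. Hence it satisfies \eqref{E:key} at the times $t_k$. If it starts in the space $\E^-$, it also satisfies \eqref{E:neg}, including the version for $k=0$. Consequently, the linear analog of the map in Lemma \ref{L:bvp} is injective, and so invertible.

\begin{theorem}\label{T:smooth}
Let $\psi^\tau(q,\cdot)$ be of class $C^1$ for each $q$. Then the maps $\Phi$ and $\Psi$ from Theorems \ref{T:hor} and \ref{T:ver} are of class $C^1$. At each point of a horizontal leaf, $\E$ is the direct sum of the tangent spaces to this leaf and to the vertical leaf, and the associated projectors have norms at most $C$. Variational solutions $\xi^h$ and $\xi^v$ starting in these two spaces satisfy, for $0\le k\le n$,
\begin{equation}\label{E:nh}
\|\xi^h\|_{t_k}\le Ke^{-\eps(t_n-t_k)}\|\xi^h\|_{t_n},\qquad\|\xi^v\|_{t_n}\le Ke^{-\eps(t_n-t_k)}\|\xi^v\|_{t_k}.
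\end{equation}
\end{theorem}
\begin{proof}
For $f=\Phi$ and $f=\Psi$ we shall find bounded linear operators $T_n(x)$, norm continuous in $x$, and numbers $\theta_n\to0$ independent of $x$, such that
\begin{equation}\label{E:Tn}
\limsup_{h\to0}\frac{\|f(x+h)-f(x)-T_n(x)h\|}{\|h\|}\le\theta_n .
\end{equation}
Then $\|T_n(x)-T_m(x)\|\le\theta_n+\theta_m$. So $T_n$ converges uniformly, and by \eqref{E:Tn} its continuous limit is the Fr\'echet derivative of $f$.

In both cases let $u$ be the trajectory through $f(x)$ and $u+w$ the trajectory through $f(x+h)$. For $f=\Phi$ these are the complete trajectories defining the leaf. Variational solutions are taken along $u$.

For $f=\Phi$, put $T_n(x)h=\xi(0)$, where $\xi$ is the variational solution with $\xi(t_{-n})\in\E^-(\vartheta^{t_{-n}}q)$ and $\Pi_q\xi(0)=h$. This operator is continuous in $x$, because $u(t_{-n})$ is, by \eqref{E:hor}. Let $l=t_{1-n}$. By \eqref{E:hor} and \eqref{E:neg}, both $\|w\|_l$ and $\|\xi\|_l$ are at most $Ke^{\eps l}\|h\|$. The variational solution $\eta$ with $\eta(l)=w(l)$ satisfies $\eta(0)=w(0)+o(\|h\|)$, and so $[\eta-\xi]_0=o(\|h\|)$. Applying \eqref{E:key} to $\eta-\xi$ gives \eqref{E:Tn} with $\theta_n=2K^2e^{2\eps l}$.

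For $f=\Psi$, put $T_n(x)h=\xi(0)$, where $\xi$ is the variational solution with $\xi(0)\in h+\E^-(q)$ and $[\xi]_{t_n}=0$. This operator is also continuous in $x$. The variational solution $\eta$ with $\eta(0)=w(0)$ satisfies $\eta(t_n)=w(t_n)+o(\|h\|)$, and $\eta-\xi$ starts in $\E^-(q)$. Hence, by \eqref{E:neg} and \eqref{E:ver},
\[
\|w(0)-\xi(0)\|\le K_qe^{-\eps t_n}[\eta]_{t_n}\le K_qK\operatorname{Lip}(\Psi)e^{-2\eps t_n}\|h\|+o(\|h\|),
\]
which is \eqref{E:Tn}.

Tangent vectors are limits of secants, so \eqref{E:nh} follows from \eqref{E:hor} and \eqref{E:ver}. For $\xi=\xi^h+\xi^v$ it yields
\[
\|\xi^h(0)\|\le Ke^{-\eps t_N}\left(L_*^N\|\xi(0)\|+Ke^{-\eps t_N}\left(\|\xi(0)\|+\|\xi^h(0)\|\right)\right).
\]
Taking $K^2e^{-2\eps t_N}\le1/2$, we get $\|\xi^h(0)\|\le C\|\xi(0)\|$. In particular, the two tangent spaces intersect trivially. The first has dimension $j$ and the second has codimension $j$, so they are complementary.
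\end{proof}

\section{Inertial manifolds}\label{S:IM}

\subsection{Existence}
We call a complete trajectory $u$ over $q$ \emph{tempered} if $\sup_{t\le0}\|u\|_t<\infty$. For $\nu_0\ge0$ this includes all trajectories bounded in the past. Let $\mathfrak A(q)$ be the set of values $u(0)$ of tempered trajectories. Let $D(q)$ be the defect of the zero function, that is,
\[
D(q)=\sup_{t\le0}\ \sup_{0\le s\le\tau}e^{\nu(t,q)}\|\psi^s(\vartheta^{t-s}q,0)\| .
\]

\begin{theorem}\label{T:IM}
Let $\psi$ be squeezed with exponent $\nu_0$. Then $\mathfrak A(q)\ne\emptyset$ if and only if $D(q)<\infty$. In this case:
\begin{enumerate}
\item[1)] $\mathfrak A(q)$ is a horizontal leaf, and so it is the image of a $K$-Lipschitz map $\Phi_q\colon\E^-(q)\to\E$ with $\Pi_q\Phi_q=\operatorname{Id}$;
\item[2)] $\psi^t(q,\cdot)$ is a bi-Lipschitz homeomorphism of $\mathfrak A(q)$ onto $\mathfrak A(\vartheta^tq)$ for $t\ge0$;
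\item[3)] every $v\in\E$ is vertically equivalent to a unique $\Pi^c_q(v)\in\mathfrak A(q)$, and
\[
\|\psi^t(q,v)-\psi^t(q,\Pi^c_q(v))\|\le Ce^{-\nu(t,q)-\eps t}\dist(v,\mathfrak A(q))\quad\text{for }t\ge0;
\]
\item[4)] if the maps $\psi^\tau(q,\cdot)$ are $C^1$, then $\mathfrak A(q)$ is $C^1$ and normally hyperbolic in the sense of Theorem \ref{T:smooth}.
\end{enumerate}
If $\nu_0\ge0$ and $\psi^s(q,0)$ is bounded on $[0,\tau]\times\Q$, then $D$ is bounded. In particular, this holds if $\nu_0\ge0$ and $\Q$ is compact.
\end{theorem}
\begin{proof}
For a complete trajectory $u$ and $s\in[0,\tau]$, \textbf{(LIP)} gives
\[
\|\psi^s(\vartheta^{t-s}q,0)\|\le\|u(t)\|+L\|u(t-s)\| .
\]
So $D(q)<\infty$ if $u$ is tempered. The converse and item 1) are Theorem \ref{T:hor} with $y=0$. Time shifts preserve temperedness, which gives item 2). Items 3) and 4) are Theorems \ref{T:ver} and \ref{T:smooth}. The last claim holds because $\nu(t,q)\le0$ for $t\le0$.
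\end{proof}

In \cite{An1} a complete trajectory is \emph{amenable} if $\int_{-\infty}^0e^{2\alpha(s,q)}|u(s)|^2_{\mathbb H}\,ds<\infty$. Hypothesis \textbf{(PL)} postulates that one exists over each $q$, and their values at $0$ form the \emph{principal leaf}.

\begin{corollary}
Assume only $\textbf{\upshape(H3)}^\pm_w$ with $\alpha_0\le\beta_0$ and \textbf{\upshape(ULIP)}. Then each nonempty principal leaf is a horizontal leaf, and it has properties 1)--4) with $\nu=\beta$. If $\inf\alpha_0>0$ and $\psi^s(q,0)$ is bounded on $[0,\tau]\times\Q$, then \textbf{\upshape(PL)} holds.
\end{corollary}
\begin{proof}
Use Lemma \ref{L:quad} and first take $\nu_0=\alpha_0$. By \textbf{(ULIP)}, for $t\le0$ the value $\|w\|_t^2$ is at most a fixed multiple of $\int_{-\infty}^0e^{2\alpha(s,q)}|w(s)|^2_{\mathbb H}\,ds$. So amenable trajectories are horizontally equivalent. By \eqref{E:hor}, a trajectory equivalent to an amenable one is amenable. Amenability is preserved by time shifts. By Lemma \ref{L:classes} the leaves are the same for $\nu_0=\beta_0$, and Section \ref{S:fol} gives 1)--4).

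For the last claim, note that $|V'|\le M\|v_1'-v_2'\|^p$. Hence \textbf{(SQ)} remains true with $\delta/2$ and with both exponents equal to $\alpha_0-\eta$, provided $\eta>0$ and $(1-e^{-p\eta\tau})M\le\delta/2$. Take such an $\eta\le\inf\alpha_0$. Theorem \ref{T:IM} gives a complete trajectory with $e^{\alpha(t,q)}\|u(t)\|=O(e^{\eta t})$ as $t\to-\infty$. It is amenable.
\end{proof}

\subsection{Continuous dependence}

\begin{theorem}
In the setting of Theorem \ref{T:IM}, let $\nu_0$ and $(q,v)\mapsto\Pi_qv$ be continuous, and let $D$ be locally bounded. Then $\Phi_q(\Pi_qv)$ and $\Pi^c_q(v)$ are continuous in $(q,v)$.
\end{theorem}
\begin{proof}
Let $(q',v')\to(q,v)$. Let $u$ and $u'$ be the tempered trajectories through $\Phi_q(\Pi_qv)$ and $\Phi_{q'}(\Pi_{q'}v')$. By \eqref{E:shadow}, their weighted norms on $(-\infty,0]$ are eventually bounded by a common constant $B$. Fix $T>0$ and let $z$ be the trajectory over $q'$ with $z(-T)=u(-T)$. Then $z(0)\to u(0)$, and \eqref{E:key} over $q'$ gives
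\[
\|u'(0)-z(0)\|\le Ke^{-\eps T}e^{\nu(-T,q')}\|u'(-T)-u(-T)\|+K\|\Pi_{q'}(v'-z(0))\| .
\]
The last term tends to $0$. So $\limsup\|u'(0)-u(0)\|\le2KBe^{-\eps T}$ for every $T$, which proves the first claim.

By the first claim, $\hat v:=\Phi_{q'}(\Pi_{q'}\Pi^c_q(v))\to\Pi^c_q(v)$. By \eqref{E:hor},
\[
\|\Pi^c_{q'}(v')-\hat v\|\le Ke^{-\eps T}e^{\nu(T,q')}\|\psi^T(q',\Pi^c_{q'}(v'))-\psi^T(q',\hat v)\| .
\]
Add and subtract $\psi^T(q',v')$, and use item 3) of Theorem \ref{T:IM} over $q'$ and over $q$. The upper limit of the right-hand side is then at most $Ce^{-2\eps T}(\|v\|+B)$. Let $T\to\infty$.
\end{proof}

Robustness under perturbations is a special case, since a parameter can be included in $\Q$.

\section{Optimality of the hypotheses}\label{S:opt}

\subsection{Cone fields and nonlinear dichotomies}
Fix $\tau$, the splittings and an exponent $\nu_0$. We say that $\psi$ has an \emph{exponential dichotomy} if there are positive constants $B$, $\gamma$ and $B_q$ such that the following holds for all $q$.
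\begin{description}
\item[(ED1)] If the difference $w$ of two trajectories has $w(0)\in\E^-(q)$, then for $1\le k\le n$
\[
\|w\|_{t_k}\le Be^{-\gamma(t_n-t_k)}[w]_{t_n},\qquad\|w(0)\|\le B_q[w]_{t_n}.
\]
\item[(ED2)] For any trajectories $v_1,v_2$ there is a trajectory $v_3$ with $v_3(0)\in v_2(0)+\E^-(q)$ and
\[
\|v_1-v_3\|_{t_k}\le Be^{-\gamma t_k}\|v_1(0)-v_2(0)\|\quad\text{for }k\ge1 .
\]
\end{description}
Thus every difference of trajectories is the sum of a decaying difference and a growing one.

\begin{theorem}\label{T:conv}
A cocycle satisfying \textbf{\upshape(LIP)} is squeezed with exponent $\nu_0$, for some functionals $V_q$, if and only if it has an exponential dichotomy.
\end{theorem}
\begin{proof}
If $\psi$ is squeezed, then \textbf{(ED1)} follows from item 1) of Lemma \ref{L:key} and \textbf{(ED2)} from Theorem \ref{T:ver}.

Conversely, put $S=B/(1-e^{-\gamma\tau})$. For trajectories $v_1,v_2$ over $q$ with difference $w$, define
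\[
V_q(v_1(0),v_2(0)):=\sup_{n\ge0}\left(\sum_{k=1}^n\|w\|_{t_k}-(S+1)[w]_{t_n}\right).
\]
The term $n=0$ gives $V_q\ge-(S+1)\rho_q(w(0))$. For $n\ge1$, write $w=w'+w''$ with $w'=v_1-v_3$ as in \textbf{(ED2)}. By \textbf{(ED2)} and \textbf{(ED1)},
\[
\sum_{k=1}^n\|w\|_{t_k}\le S\|w(0)\|+S[w'']_{t_n}\le S(1+B)\|w(0)\|+S[w]_{t_n}.
\]
Hence $V_q\le S(1+B)\|w(0)\|$.

If $w(0)\in\E^-(q)$, then by \textbf{(ED1)} each term with $n\ge1$ is at most $-[w]_{t_n}\le-\|w(0)\|/B_q$. The term $n=0$ is at most $-\rho_q(w(0))$, and $\rho_q$ is a norm on $\E^-(q)$. So \textbf{(CF)} holds with $p=1$.

Finally, the supremum over $n\ge1$ equals $\|w\|_\tau+e^{\nu(\tau,q)}V_{\vartheta^\tau q}(v_1(\tau),v_2(\tau))$. This gives \textbf{(SQ)} with $\delta=1$ and $\alpha_0=\beta_0=\nu_0$.
\end{proof}

\begin{remark}
Quadratic forms do not suffice here. The equation $\dot v=-v$ in $\ell^1$ has a dichotomy with $j=0$ and $\nu_0=0$. A quadratic form satisfying \textbf{(CF)} and \textbf{(SQ)} with $j=0$ would be equivalent to $\|w\|^2$, but $\ell^1$ is not isomorphic to a Hilbert space.
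\end{remark}

\subsection{The range of exponents}
Let $Y=L_2(0,\infty)$ with norm $|\cdot|$, and let $S(t)$ be the semigroup of right shifts on $Y$, with generator $A$. The operators $S(t)$ are isometric and preserve order, and $S(t)y$ vanishes on $(0,t)$.

\begin{theorem}\label{T:counter}
Let $\alpha>\beta$ be real numbers. In $\E=\mathbb H=\R\times Y$ there is a cocycle over $\Q=\R$ with the following properties.
\begin{enumerate}
\item[1)] It satisfies \textbf{\upshape(ULIP)}, and it satisfies $\textbf{\upshape(H3)}^\pm_w$ with $\alpha_0\equiv\alpha$, $\beta_0\equiv\beta$ and the constant form $V(x,y)=|y|^2-x^2$. Zero is a complete trajectory over every $q$.
\item[2)] No complete trajectory over $q=0$ has $x(0)=8$.
\end{enumerate}
In particular, it has no invariant family of graphs over $\E^-=\R\times\{0\}$.
\end{theorem}
\begin{proof}
Let $e\in Y$ be the indicator function of $(0,1)$, and put
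\begin{gather*}
\chi(x)=\min\{1,(x/4-1)_+\},\qquad g(x)=-\frac x2+2\int_0^x\chi(s)\,ds,\\
f(y)=\frac{y}{\max\{1,|y|\}}+(1-|y|)_+\,e .
\end{gather*}
Then $|f|\le1$ and $f$ is $2$-Lipschitz. Also $g(0)=g(8)=0$, $\chi(0)=0$ and $\chi(8)=1$. Let $\varphi$ be the semiflow of mild solutions of
\[
\dot x=g(x),\qquad\dot y=Ay-y+\chi(x)f(y).
\]
The nonlinearity is globally Lipschitz, and $0$ is an equilibrium.

\emph{Squeezing.} Let $w=(\xi,\eta)$ be the difference of two solutions, and let $\bar\chi\in[0,1]$ be the mean of $\chi$ between $x_1$ and $x_2$. Since $\chi$ is monotone, $\min_i\chi(x_i)\le\bar\chi$. Therefore
\[
|\chi(x_1)f(y_1)-\chi(x_2)f(y_2)|\le2\bar\chi|\eta|+\tfrac14|\xi| .
\]
As $S(t)$ is isometric, we get
\[
\tfrac12\tfrac d{dt}|\eta|^2\le(2\bar\chi-1)|\eta|^2+\tfrac14|\xi||\eta|,\qquad\tfrac12\tfrac d{dt}\xi^2=(2\bar\chi-\tfrac12)\xi^2 .
\]
With $\mu=\frac34-2\bar\chi\in[-\frac54,\frac34]$ this gives
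\[
\tfrac12\tfrac d{dt}V(w)+\mu V(w)\le-\tfrac14\xi^2-\tfrac14|\eta|^2+\tfrac14|\xi||\eta|\le-\tfrac18\|w\|^2 .
\]
So the inequality $V\le0$ persists forward in time, and while it holds we may replace $\mu$ by $\frac34$. Likewise $V\ge0$ persists backward, and while it holds we may replace $\mu$ by $-\frac54$. Integrating, we obtain $\textbf{(H3)}^\pm_w$ for $\varphi$ with the exponents $\frac34$ and $-\frac54$.

Put $c=(\alpha-\beta)/2$, $m=\alpha-3c/4$, $\vartheta^tq=q+t$ and
\[
\psi^t(q,v)=e^{-m(q+t)}\varphi^{ct}(e^{mq}v).
\]
This cocycle has the exponents $m+3c/4=\alpha$ and $m-5c/4=\beta$, and item 1) follows.

\emph{Absence of complete trajectories.} It suffices to prove item 2) for $\varphi$. If $x(0)=8$, then $x\equiv8$, and for all $s<t$
\[
y(t)=e^{s-t}S(t-s)y(s)+\int_s^te^{r-t}S(t-r)f(y(r))\,dr .
\]
The first term vanishes on $(0,t-s)$ and the second has norm at most $1$. Letting $s\to-\infty$ gives $|y(t)|\le1$. Hence $f(y)=y+(1-|y|)e$ along the trajectory, and
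\begin{equation}\label{E:kak}
y(t)=S(t-s)y(s)+\int_s^t(1-|y(r)|)S(t-r)e\,dr .
\end{equation}
By \eqref{E:kak}, $y(t)\ge0$ on $(0,t-s)$ for every $s$, so $y(t)\ge0$ on $(0,\infty)$. It follows that $0\le S(T)y(-T)\le y(0)$. Therefore
\[
|y(-T)|\le\|y(0)\|_{L_2(T,\infty)}\to0\quad\text{as }T\to\infty .
\]
But then \eqref{E:kak} with $s=t-1$ gives $y(t)\ge\frac12\int_0^1S(r)e\,dr$ for all sufficiently negative $t$. The right-hand side is a fixed nonzero nonnegative function, which is a contradiction.

Every point of an invariant family lies on a complete trajectory, so the last claim follows.
\end{proof}

\begin{remark}
Even with compactness, the description of the principal leaf in Lemma 4.1.1 and Theorem 4.1.1 of \cite{An1} needs some restriction on $\alpha_0$. The system $\dot x=-x$, $\dot y=-2y$ in $\R^2$ with $V=y^2-x^2$ satisfies $\textbf{(H3)}^\pm_w$ with $\alpha_0=3$ and $\beta_0=3/2$, yet all its trajectories are amenable. The case $\alpha_0>\beta_0$ arises in spatial averaging \cite{MPS,KZ}, where the construction also uses boundedness of the nonlinearity.
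\end{remark}

\begin{remark}
The rank $j$ must be finite. The semigroup $e^tS(t)$ satisfies \textbf{(LIP)}, \textbf{(CF)} and \textbf{(SQ)} with $\E^-=Y$, $V=-|w|^2$ and zero exponents. Its only complete trajectory is $0$.
\end{remark}

\section{A non-quadratic Frequency Theorem and its applications}\label{S:app}

\subsection{Cones from integral estimates}
Let $G(t)$ be a $C_0$-semigroup in $\E$ and let $\Xi$ be a Banach space. A \emph{linear control system} assigns to each $x\in\E$ and each piecewise continuous $\xi\colon[0,T]\to\Xi$ a continuous function $v(t)=G(t)x+(\mathcal K\xi)(t)$. Here $\mathcal K$ is linear and $(\mathcal K\xi)(0)=0$. The pair $(v,\xi)$ is called a \emph{process}. We require that a process followed by another one, started at its final state, is again a process.

Fix $\nu\in\R$. Suppose that $\E=\E^+\oplus\E^-$, where the subspaces are closed and $G$-invariant, and $\dim\E^-=j<\infty$. Suppose also that $e^{\nu t}G(t)$ decays exponentially on $\E^+$ as $t\to+\infty$ and on $\E^-$ as $t\to-\infty$. Let $\Pi$ be the projector onto $\E^-$, and let $\mathcal N$ be a continuous seminorm on $\E$. For $1\le p<\infty$ we write $\|f\|_{(p)}^p=\int_0^Te^{p\nu t}\|f(t)\|^p\,dt$.

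\begin{theorem}\label{T:freq}
The following conditions are equivalent.
\begin{enumerate}
\item[1)] There are $0\le\varkappa<1$ and $B>0$ such that every process, on any $[0,T]$, with $v(0)\in\E^-$ and $v(T)\in\E^+$ satisfies
\[
\|\mathcal N(v)\|_{(p)}\le\varkappa\|\xi\|_{(p)},\qquad\|v\|_{(p)}\le B\|\xi\|_{(p)} .
\]
\item[2)] There are $\delta\in(0,1)$, $R>0$ and a lower semicontinuous $V\colon\E\to\R$ with
\[
V(\lambda x)=|\lambda|^pV(x),\qquad-R\|\Pi x\|^p\le V(x)\le R\|x-\Pi x\|^p,
\]
such that every process satisfies
\begin{equation}\label{E:diss}
e^{p\nu T}V(v(T))-V(v(0))+J(v,\xi)\le0,
\end{equation}
where $J(v,\xi):=\|\mathcal N(v)\|_{(p)}^p+\delta\|v\|_{(p)}^p-(1-\delta)\|\xi\|_{(p)}^p$.
\end{enumerate}
In this case $V>0$ on $\E^+\setminus\{0\}$, and $V(x)\le-c\|x\|^p$ on $\E^-$ for some $c>0$.
\end{theorem}
\begin{proof}
Assume 2). For a process as in 1) we have $V(v(0))\le0\le V(v(T))$. So $J\le0$, which gives 1).

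Assume 1), and choose $\delta>0$ with $\varkappa^p+\delta B^p<1-\delta$. For an arbitrary process put
\begin{gather*}
v^0(t)=G(t)(I-\Pi)v(0)+G(t-T)\Pi v(T),\\
b^p=\|(I-\Pi)v(0)\|^p+e^{p\nu T}\|\Pi v(T)\|^p .
\end{gather*}
Then $(v-v^0,\xi)$ is a process as in 1). By the exponential decay, $\|v^0\|_{(p)}$ and $\|\mathcal N(v^0)\|_{(p)}$ are at most $B_1b$, with $B_1$ independent of $T$. With $X=\|\xi\|_{(p)}$, the choice of $\delta$ gives a constant $R$ such that
\[
J(v,\xi)\le(\varkappa X+B_1b)^p+\delta(BX+B_1b)^p-(1-\delta)X^p\le Rb^p .
\]
Define
\[
V(x):=\sup\left(J(v,\xi)-Re^{p\nu T}\|\Pi v(T)\|^p\right),
\]
where the supremum is over all $T\ge0$ and all processes on $[0,T]$ with $v(0)=x$. The previous inequality gives the upper bound for $V$, and $T=0$ gives the lower bound. The function $V$ is homogeneous by linearity, and it is a supremum of continuous functions of $x$. Following a given process by an arbitrary one gives \eqref{E:diss}.

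Finally, use \eqref{E:diss} with $\xi=0$ and $T=1$. For $v(t)=G(t)x$ with $x\in\E^+$, it gives $V(x)\ge\delta\|v\|_{(p)}^p$. For $v(t)=G(t-1)x$ with $x\in\E^-$, it gives $e^{p\nu}V(x)\le-\delta\|v\|_{(p)}^p$. Since $\dim\E^-<\infty$, the last claim follows.
\end{proof}

Thus $\{V\le0\}$ is a closed cone of rank $j$. It serves a whole class of nonlinearities at once.

\begin{corollary}\label{C:loop}
Let condition 1) hold, and let $F\colon\Q\times\E\to\Xi$ be continuous with
\[
\|F(q,v_1)-F(q,v_2)\|\le\mathcal N(v_1-v_2).
\]
Suppose that the feedback $\xi(t)=F(\vartheta^tq,v(t))$ generates a cocycle satisfying \textbf{\upshape(LIP)}. Then this cocycle is squeezed with exponent $\nu$ with respect to $V(v_1-v_2)$.
\end{corollary}
\begin{proof}
Hypothesis \textbf{(CF)} holds because $\|\Pi x\|\le\|\Pi\|\dist(x,\E^+)$. The difference $w$ of two trajectories, with the difference $\xi$ of their controls, is a process with $\|\xi\|\le\mathcal N(w)$. So $J\ge\delta\|w\|^p_{(p)}$. On $[0,\tau]$ we have $\|w(t)\|\ge\|w(\tau)\|/L$, and \eqref{E:diss} with $T=\tau$ gives \textbf{(SQ)}.
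\end{proof}

In both applications below, the cocycle exists and satisfies \textbf{(LIP)} by the standard theory \cite{Henry,Hale}.

\subsection{Semilinear parabolic equations}
Let $A$ be a sectorial operator in a Hilbert space $\mathbb H_0$, and let $\E=\mathbb H_a$, $0\le a<1$, be its fractional power space. Suppose that the spectrum of $A$ misses the line $\operatorname{Re}\lambda=\nu$, and that its part to the left of this line has total multiplicity $j<\infty$. Consider $\dot v=-Av+F(\vartheta^tq,v)$, with continuous $F$, under the non-quadratic conditions of Miklav\v{c}i\v{c} \cite{Mik}:
\begin{gather*}
|F(q,v_1)-F(q,v_2)|\le\sum_{k=1}^d|B_k(v_1-v_2)|,\\
\varkappa:=\sum_{k=1}^d\sup_{\omega\in\R}\|B_k(A-\nu+i\omega)^{-1}\|<1,
\end{gather*}
where $B_k\colon\mathbb H_a\to\mathbb H_0$ are bounded operators.

Take $p=2$, $\mathcal N(v)=\sum_k|B_kv|$ and the control system $\dot v=-Av+\xi$. A process as in condition 1) extends to $\R$ with zero control, and then $e^{\nu t}v(t)$ decays exponentially in both directions. Its Fourier transform is $(A-\nu+i\omega)^{-1}$ applied to that of $e^{\nu t}\xi(t)$. The Plancherel theorem and the triangle inequality give $\|\mathcal N(v)\|_{(2)}\le\varkappa\|\xi\|_{(2)}$. The bound for $\|v\|_{(2)}$ follows in the same way, since the resolvent is uniformly bounded from $\mathbb H_0$ to $\mathbb H_a$ on this line.

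So Corollary \ref{C:loop} applies. The manifold itself is known from \cite{Mik}; what we add is the invariant cone asked for in \cite{An1}.

\subsection{Equations with small delays}
Let $\E=C([-h,0];\R^n)$, with any norm on $\R^n$. Consider $\dot x=F(\vartheta^tq,x_t)$, where $x_t(\theta)=x(t+\theta)$, and $F$ is continuous and $\Lambda$-Lipschitz in the second argument. We use the control system $\dot x=\xi$ and $\mathcal N=\Lambda\|\cdot\|$. Let $\E^-$ consist of the constants, let $\E^+=\{\phi:\phi(0)=0\}$, and let $\nu=1/h$.

For a process as in condition 1), with $\xi$ extended by zero, we have $x(s)=-\int_s^\infty\xi$. Hence
\[
e^{\nu t}\|x_t\|\le\int_{t-h}^\infty e^{-\nu(s-t)}\,e^{\nu s}|\xi(s)|\,ds .
\]
The kernel has integral $e^{\nu h}/\nu=eh$. By Young's inequality, condition 1) holds for every $p$ as soon as
\[
\Lambda eh<1 .
\]
If $F(q,0)$ is bounded, Theorem \ref{T:IM} gives an $n$-dimensional inertial manifold with a vertical foliation and a tracking exponent larger than $1/h$. The manifold is $C^1$ whenever the time-$\tau$ maps are.

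The inequality $\Lambda eh<1$ is the condition of Ryabov and Driver; see \cite{Chi}. In \cite[Subsection 6.2]{An1} the same conclusions are obtained from quadratic cones for a special class of functionals $F$. Here $F$ is an arbitrary Lipschitz functional.

\end{document}
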